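\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EGG}{E^{GG}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{Varieties of general type without jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

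\begin{abstract}
By a theorem of Demailly, every projective manifold of general type carries jet differentials of some order $k$. We ask how large $k$ has to be. In dimension $n$, the best lower bound so far was Diverio's bound $k\ge n$ for hypersurfaces. Our main result is that the required order grows at least doubly exponentially: for every $n\ge3$, we construct $n$-folds of general type with no nonzero jet differential of order at most $2^{2^{(n-4)/2}}$, whatever the weight. We also improve Diverio's bound for very general hypersurfaces of $\PP^{n+1}$. In degree $n+3$ the order must be at least about $n^2/6$, and order $n$ requires degree at least about $n^2/2$. The proofs combine a normality criterion for the jet schemes of an affine cone with Sylvester's sequence and with a degeneration of hypersurfaces to covers of toric varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

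\subsection{Problem statement and main results}
Let $X$ be a smooth complex projective variety of dimension $n$. A \emph{jet differential} of order $k$ and weight $m$ is a functional $P$ on germs of curves $f:(\CC,0)\to X$. In local coordinates it is a polynomial in $f'(0),\dots,f^{(k)}(0)$, whose coefficients are regular functions of $f(0)$, and it satisfies
\begin{equation}\label{e:weight}
P(f\circ\varphi)=\varphi'(0)^m\,P(f)
\end{equation}
for every homothety $\varphi$. Such functionals are the sections of the Green--Griffiths bundle $\EGG_{k,m}$. Those which satisfy \eqref{e:weight} for all reparametrizations $\varphi$ are the sections of the Demailly--Semple bundle $E_{k,m}\subset\EGG_{k,m}$.

Demailly \cite{Dem11} proved that if $X$ is of general type and $A$ is ample, then
\[H^0(X,\EGG_{k,m}\otimes A^{-1})\ne0\quad\text{for some $k$ and $m$}.\]
Let $k(X)$ be the smallest such $k$. Our problem is to find out how large $k(X)$ can be. The best lower bound we know of in the literature is Diverio's \cite{Div08}: a smooth hypersurface of $\PP^{n+1}$ has $k(X)\ge n$. We show that one may have to go much further before meeting a single jet differential, in the following strong sense.

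\begin{definition}\label{d:Vk}
We say that $X$ satisfies $(V_k)$ if, for every line bundle $L$ on $X$, there is a constant $C$ such that
\[H^0(X,\EGG_{k,m}\otimes L^{\otimes q})=0\qquad\text{for all $q\ge0$ and all $m>Cq$}.\]
\end{definition}

Taking $q=0$, we see that such an $X$ has no nonzero jet differential of order at most $k$ and positive weight. Hence $k(X)>k$. Moreover, the tautological line bundle on the $k$-th level of the Demailly--Semple tower is not pseudoeffective (Lemma~\ref{l:psef}).

Our main result involves Sylvester's sequence, defined by $s_0=2$ and $s_{r}=s_0\cdots s_{r-1}+1$.

\begin{thmx}\label{t:A}
Let $n\ge3$. Write $n=2r+b-1$ with $r\ge1$ and $b\in\{2,3\}$, and set
\[k_n\coloneqq b\,s_0s_1\cdots s_{r-1}-2\ \ge\ 2^{2^{(n-4)/2}}.\]
There are smooth projective $n$-folds of general type, of arbitrarily large volume, which satisfy $(V_{k_n})$.
\end{thmx}

The first values are as follows.
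\[
\begin{array}{c|ccccccccc}
n&3&4&5&6&7&8&9&10&11\\ \hline
k_n&2&4&10&16&82&124&3610&5416&6526882
\end{array}
\]
The varieties are explicit. For $n=5$, one can take a desingularization of
\[\{x_0^4+\tilde x_0^4+x_1^6+\tilde x_1^6+y_0^{24}+y_1^{24}+y_2^{24}=0\}\subset\PP(6,6,4,4,1,1,1).\]

Our second result concerns the hypersurfaces of ordinary projective space. ``Very general'' means outside a countable union of proper closed subsets of the parameter space.

\begin{thmx}\label{t:B}
Let $n\ge2$, let $d\ge n+3$, and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$. Then $X$ satisfies $(V_k)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k+1<\dfrac{nd}{2(d-n)}$;
\item[(ii)] $k+1<\dfrac{a}{a-1}\,(n-1)$, where $a=\lceil d/n\rceil$;
\item[(iii)] $d=a(n+1)$ for an integer $a$, and $k+1<\dfrac{a}{a-1}\,n$.
\end{enumerate}
More precisely, $H^0(X,\EGG_{k,m}\otimes\cO_X(t))=0$ whenever $m>k(n+1)t$.
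\end{thmx}

\begin{remark}
For $d=n+3$, the smallest degree of general type, (i) gives $k(X)\ge n(n+3)/6-1$. So $k(X)$ is not bounded linearly in $n$, even among manifolds with very ample canonical bundle.
\end{remark}

\begin{remark}\label{r:order-n}
Take $k=n$. By (ii), there is no jet differential of order $n$ if $n+3\le d\le n\lfloor n/2\rfloor$. By (iii), the same holds if $d=a(n+1)$ with $2\le a\le n$. For instance, a very general sextic surface in $\PP^3$ has no nonzero jet differential of order $2$ and positive weight.
\end{remark}

\subsection{Motivation}
The starting point of this work is the paper of Chaput, Dos Santos Ferreira and F\'eray \cite{CDF} on functionals commuting with reparametrizations. Its purpose is to help compute spaces of sections on the Demailly--Semple tower. It deals with the fibrewise part of that question, which does not depend on $X$. We deal here with the global part, and we do not use the results of \cite{CDF}.

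These sections matter because a section of $\EGG_{k,m}\otimes A^{-1}$ is a differential equation satisfied by all entire curves $\CC\to X$; see \cite{GG,Dem97}. For hypersurfaces, two kinds of existence theorems are known.
\begin{itemize}
\item If the order is allowed to be very large, jet differentials exist in every degree $d\ge n+3$. This is due to Merker \cite{Mer} and Demailly \cite{Dem11}.
\item If the degree is large, they exist in order $n$. This is due to Diverio \cite{Div09}, and it underlies the degeneracy theorems of Diverio--Merker--Rousseau \cite{DMR} and B\'erczi--Kirwan \cite{BK}. In the latter, the degree is polynomial in $n$.
\end{itemize}
Theorem~\ref{t:B} shows that these two statements cannot be merged. In particular, no argument which needs a jet differential of order $n$ on a very general hypersurface can work below quadratic degree. Theorem~\ref{t:A} shows that any bound on the order in Demailly's theorem which depends only on $n$ is at least doubly exponential.

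Much less was known about vanishing. Diverio's theorem extends a result of Sakai \cite{Sak} and rests on the vanishing theorem of Br\"uckmann and Rackwitz \cite{BR}. It applies the latter to the graded pieces of a filtration of $\EGG_{k,m}$. This cannot work for $k\ge n$, since powers of $K_X$ then occur in the graded pieces. For $k=n=2$, Hou, Huynh, Merker and Xie \cite{HHMX} and Cui, Hou, Liu and Xie \cite{CHLX} prove vanishing for finite lists of weights and twists, with the help of a computer.

Two other results are related but different. Campana, Darondeau and Rousseau \cite[Section~5]{CDR} found orbifold \emph{pairs} of general type without orbifold jet differentials; by Demailly's theorem, this cannot happen for manifolds. Demailly \cite[Section~8]{Dem97} showed that, on hyperbolic surfaces, the order needed for \emph{nondegenerate} negative jet curvature is unbounded. This concerns base loci, and not the existence of sections.

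\subsection{Proof strategy}
We do not filter the jet bundles. Let $Y=\{F=0\}\subset\A^N$ be the affine cone over $X$. A jet differential on $X$, twisted by $\cO_X(t)$, is a regular function of degree $t$ on the $k$-jets of $Y$ whose base point is not the vertex.

The scheme $J_kY$ of all $k$-jets is cut out by $k+1$ equations. Suppose that the jets through the vertex have codimension at least $2$ in it. Then $J_kY$ is a normal complete intersection, and our function extends to a polynomial. A polynomial of degree $t\le0$ is constant, which gives the vanishing.

For $F=x_1^{e_1}+\dots+x_p^{e_p}$, we show that the codimension condition holds as soon as
\begin{equation}\label{e:star}\tag{$\star_k$}
\sum_{i=1}^p\Big\lceil\frac l{e_i}\Big\rceil\ \ge\ l+2\qquad\text{for all }l\in\{1,\dots,k+1\}.
\end{equation}
For a Fermat hypersurface of large degree in $\PP^{n+1}$, this reads $k\le n-1$, which is Diverio's range. When $X$ is of general type we have $\sum1/e_i<1$, so \eqref{e:star} fails eventually. However, it fails very late if $\sum1/e_i$ is very close to $1$ and at least three of the $e_i$ are very large. Sylvester's sequence provides such exponents. Using each of its terms twice makes the singularities of $X$ terminal, and Theorem~\ref{t:A} follows.

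The cone over an ordinary hypersurface does not satisfy the codimension condition in the range of Theorem~\ref{t:B}. We therefore degenerate it to a cone which has a finite cover of Fermat type, with one very small exponent and many very large ones. A jet differential specializes to the smooth locus of the limit and lifts to the cover, where the criterion applies.

\begin{remark}
Several ingredients come from earlier work. The study of jet schemes of complete intersections through the dimension of the jets over the singular locus is due to Musta\c t\u a \cite{Mus} and Ein--Musta\c t\u a--Yasuda \cite{EMY}. On projective spaces, Etesse \cite{Ete} describes twisted jet differentials by polynomials on the jets of the cone. Esser, Totaro and Wang \cite{ETW}, following an example of Koll\'ar, used Sylvester's sequence to construct varieties of general type with doubly exponentially small volume. The degeneration of a hypersurface to a cyclic cover is due to Mori \cite{Mor}, and Koll\'ar \cite{Kol} used it to study rationality.
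\end{remark}

\subsection{Further results and discussions}

\subsubsection{Computing all sections}
Under \eqref{e:star}, the method gives more than vanishing. For every weight and every twist, it identifies the sections of $\EGG_{k,m}$ and of $E_{k,m}$ with the solutions of explicit invariance conditions in an explicit graded ring; see Corollary~\ref{c:sections}.

\subsubsection{What remains open}
We do not claim that our bounds are optimal. For very general hypersurfaces of degree $n+3$, we do not know whether $k(X)$ is polynomial in $n$; the effective upper bound of \cite{Dem11} is far larger than our lower bound. The varieties of Theorem~\ref{t:A} are obtained by resolving singularities. We do not know whether doubly exponential growth also occurs for manifolds with ample canonical bundle.

\section{Notations and Preliminaries}

We work over $\CC$. The order $k$ is a positive integer, and weights $m$ are non-negative integers.

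\subsection{Jets and jet differentials}
Let $R_k=\CC[T]/(T^{k+1})$. For a scheme $Z$ of finite type, $J_kZ$ is the scheme of morphisms $\gamma:\operatorname{Spec}R_k\to Z$, and $\ev:J_kZ\to Z$ is the map $\gamma\mapsto\gamma(0)$. If $Z$ is smooth of dimension $e$, then $\ev$ is a locally trivial fibration with fibre $\A^{ke}$. An \'etale map $Z'\to Z$ induces an \'etale map $J_kZ'\to J_kZ$.

A function $P$ on $J_kZ$ has \emph{weight} $m$ if $P(\gamma(\xi T))=\xi^mP(\gamma(T))$ for all $\xi\in\CC^*$. For smooth $Z$, the bundle $\EGG_{k,m}$ is the part of weight $m$ of $\ev_*\cO_{J_kZ}$. We have $\EGG_{k-1,m}\subset\EGG_{k,m}$, so $(V_k)$ implies $(V_{k-1})$.

\subsection{Jets of a cone}
Give the coordinates $v_1,\dots,v_N$ of $\A^N$ positive integer degrees $a_1,\dots,a_N$. This defines an action of $\CC^*$ on $\A^N$. It also defines an action of the group of units $R_k^*$ on $J_k\A^N=R_k^N$, namely
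\[g\cdot\gamma=(g^{a_1}\gamma_1,\dots,g^{a_N}\gamma_N).\]
A function $P$ has \emph{degree} $t$ if $P(\mu\cdot\gamma)=\mu^tP(\gamma)$ for all constants $\mu\in\CC^*$.

Write $\gamma_i=\sum_{j=0}^k v_{i,j}T^j$. The coordinate $v_{i,j}$ has degree $a_i\ge1$ and weight $j\le k$. Therefore
\begin{equation}\label{e:slope}
\text{a nonzero polynomial in the $v_{i,j}$ of degree $t$ and weight $m$ has }m\le kt.
\end{equation}

Let $Y\subset\A^N$ be a closed subvariety stable under $\CC^*$. We denote by $Y^\circ$ the set of smooth points of $Y$ at which some coordinate of degree $1$ is nonzero, and we set $X^\circ=Y^\circ/\CC^*$. The variety $X^\circ$ is smooth, and $Y^\circ\to X^\circ$ is a locally trivial $\CC^*$-bundle. As usual, the local sections of $\cO(t)$ are the functions of degree $t$ on $Y^\circ$.

\begin{lemma}\label{l:cone}
The space $H^0(X^\circ,\EGG_{k,m}\otimes\cO(t))$ is identified with the space of regular functions $P$ of weight $m$ on $J_kY^\circ$ such that
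\begin{equation}\label{e:gauge}
P(g\cdot\gamma)=g(0)^t\,P(\gamma)\qquad\text{for all }g\in R_k^*.
\end{equation}
In particular, these functions have degree $t$. The sections of $E_{k,m}\otimes\cO(t)$ correspond to those $P$ which also satisfy \eqref{e:weight} for all reparametrizations.
\end{lemma}

\begin{proof}
Let $U\subset X^\circ$ be an open set over which $Y^\circ$ is $U\times\CC^*$. Over $U$, we have $J_kY^\circ=J_kU\times R_k^*$. The functions satisfying \eqref{e:gauge} are those of the form $P(f,g)=g(0)^tQ(f)$, with $Q$ regular on $J_kU$. A reparametrization does not change $g(0)$, so $P$ and $Q$ transform in the same way under it. When the trivialization of $Y^\circ$ is changed, $Q$ is multiplied by the corresponding transition function of $\cO(t)$, evaluated at $f(0)$.
\end{proof}

\subsection{The Demailly--Semple tower}
Let $X$ be a projective manifold of dimension at least $2$, and let $\pi:X_k\to X$ be the $k$-th level of its Demailly--Semple tower. We recall three facts from \cite[Sections~5--6]{Dem97}.
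\begin{itemize}
\item We have $\pi_*\cO_{X_k}(m)=E_{k,m}$.
\item For $\mathbf a\in\N^k$, the weighted tautological bundle $\cO_{X_k}(\mathbf a)$ is a subsheaf of $\cO_{X_k}(|\mathbf a|)$.
\item For suitable $\mathbf a\in\N^k$ and $L\in\operatorname{Pic}X$, the bundle $\cO_{X_k}(\mathbf a)\otimes\pi^*L$ is ample.
\end{itemize}

\begin{lemma}\label{l:psef}
If $X$ satisfies $(V_k)$, then $\cO_{X_k}(1)$ is not pseudoeffective.
\end{lemma}

\begin{proof}
Take $\mathbf a$ and $L$ as in the third fact. Let $C$ be the constant attached to $L$ in Definition~\ref{d:Vk}, and let $j>C$ be a positive integer. If $\cO_{X_k}(1)$ were pseudoeffective, then $\cO_{X_k}(j)\otimes\cO_{X_k}(\mathbf a)\otimes\pi^*L$ would be big, so its $q$-th power would have a nonzero section for some $q\ge1$. This gives a nonzero section of $E_{k,m}\otimes L^{\otimes q}$ with $m=q(j+|\mathbf a|)>Cq$, a contradiction.
\end{proof}

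\section{The jet schemes of a sum of monomials}\label{s:criterion}

In this section, $F=M_1+\dots+M_p$ is a sum of non-constant monomials in the coordinates of $\A^N$. We assume that no variable occurs in two of the $M_i$; some variables may not occur at all. We write $e_i$ for the largest exponent of a variable in $M_i$, and we say that $F$ \emph{satisfies} \eqref{e:star} if $e_1,\dots,e_p$ do. Finally, we set $Y=\{F=0\}$.

\subsection{Jets through the singular locus}

\begin{lemma}\label{l:codim}
Let $W\subset R_k^N$ be the set of jets $\gamma$ such that $F(\gamma)=0$ in $R_k$ and $M_i(\gamma(0))=0$ for all $i$. Then
\[\codim(W,R_k^N)\ \ge\ \min_{1\le l\le k+1}\Big(\sum_{i=1}^p\Big\lceil\frac l{e_i}\Big\rceil+k+1-l\Big).\]
\end{lemma}

\begin{proof}
For each variable $v$, let $o_v\in\{0,\dots,k+1\}$ be the order of vanishing of the component $\gamma_v$, with $o_v=k+1$ if $\gamma_v=0$. Fixing all the $o_v$ defines a stratum $S$ of $R_k^N$, of codimension $\sum_vo_v$. There are finitely many strata, so it is enough to bound $\dim(W\cap S)$ for each of them.

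Write $M_i=\prod_{v\in I_i}v^{\alpha_v}$, with $1\le\alpha_v\le e_i$, and set
\[\nu_i=\sum_{v\in I_i}\alpha_vo_v,\qquad l=\min(k+1,\nu_1,\dots,\nu_p).\]
If $S$ meets $W$, then $l\ge1$. For each $i$, we have $l\le\nu_i\le e_i\sum_{v\in I_i}o_v$. Since the sets $I_i$ are disjoint, this gives
\begin{equation}\label{e:stratum}
\codim(S,R_k^N)\ge\sum_{i=1}^p\lceil l/e_i\rceil .
\end{equation}
If $l=k+1$, there is nothing more to prove.

Assume that $l\le k$. Choose $i$ with $\nu_i=l$, and choose $v\in I_i$. All the variables in $I_i$ have order at most $l$. On $S$ we can thus write
\[\gamma_v=T^{o_v}\eta,\qquad\eta=c_0+c_1T+\dots+c_{k-o_v}T^{k-o_v},\qquad c_0\ne0,\]
and $M_i(\gamma)=T^l\eta^{\alpha_v}U$, where $U$ is a unit which does not involve $\gamma_v$. The other $M_j(\gamma)$ are divisible by $T^l$ and do not involve $\gamma_v$ either. The equation $F(\gamma)=0$ therefore takes the form
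\[\eta^{\alpha_v}\equiv\Theta\pmod{T^{k+1-l}},\]
where $\Theta$ depends only on the components of $\gamma$ other than $\gamma_v$.

An element of $\CC[T]/(T^{k+1-l})$ has at most $\alpha_v$ invertible $\alpha_v$-th roots. Moreover $k-l\le k-o_v$, so that $c_0,\dots,c_{k-l}$ are among the coordinates of $S$. Once the other coordinates of $S$ are fixed, these $k+1-l$ coordinates can take only finitely many values on $W$. Hence $\dim(W\cap S)\le\dim S-(k+1-l)$, and we conclude with \eqref{e:stratum}.
\end{proof}

\subsection{Extension of functions}

\begin{theorem}\label{t:extension}
Assume that $F$ satisfies \eqref{e:star}. Then $Y$ and $J_kY$ are normal and irreducible. If $B\subset Y$ is closed of codimension at least $2$, then every regular function on $J_k(Y\setminus B)$ is the restriction of a polynomial on $R_k^N$.
\end{theorem}

\begin{proof}
The scheme $J_kY$ is defined in $R_k^N$ by $k+1$ equations, namely the coefficients of $F(\gamma)$. All its components thus have dimension at least $\delta\coloneqq(k+1)(N-1)$.

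Let $\Sing Y=\{F=0,\ dF=0\}$. For $v\in I_i$, we have $v\,\partial F/\partial v=\alpha_vM_i$, so all the $M_i$ vanish on $\Sing Y$. It follows that $\ev^{-1}(\Sing Y)\subset W$. By Lemma~\ref{l:codim} and \eqref{e:star}, the set $W$ has codimension at least $k+3$ in $R_k^N$. Hence
\begin{equation}\label{e:sing}
\dim\ev^{-1}(\Sing Y)\le\delta-2.
\end{equation}
The rest of $J_kY$ is smooth of dimension $\delta$. So $J_kY$ is a complete intersection of dimension $\delta$, and it is smooth in codimension $1$. By Serre's criterion, it is normal.

The polynomial $F$ is homogeneous for a suitable choice of positive degrees of the variables. The corresponding action of $\CC^*$ contracts $J_kY$ to the zero jet. Thus $J_kY$ is connected and, being normal, irreducible. The same arguments apply with $0$ in place of $k$, and give the assertion on $Y$.

Finally, $\ev^{-1}(B)$ has codimension at least $2$ in $J_kY$. Over $\Sing Y$ this follows from \eqref{e:sing}, and elsewhere $\ev$ is a locally trivial fibration. By normality, a regular function on $J_k(Y\setminus B)=J_kY\setminus\ev^{-1}(B)$ extends to the affine variety $J_kY$.
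\end{proof}

We now fix positive integer degrees of the variables for which $F$ is homogeneous. The coordinate ring
\[A_k=\CC[v_{i,j}]\big/\big(\text{coefficients of }F(\gamma)\big)\]
of $J_kY$ is then graded by degree and by weight.

\begin{corollary}\label{c:slope}
Assume that $F$ satisfies \eqref{e:star}, and let $B\subset Y$ be closed, stable under $\CC^*$, and of codimension at least $2$. If $J_k(Y\setminus B)$ carries a nonzero regular function of degree $t$ and weight $m$, then $m\le kt$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:extension}, the function extends to an element of $A_k$. By density, the extension still has degree $t$ and weight $m$. It is therefore represented by a nonzero polynomial of degree $t$ and weight $m$, and \eqref{e:slope} applies.
\end{proof}

\begin{corollary}\label{c:sections}
Assume that $F$ satisfies \eqref{e:star} and that $Y\setminus Y^\circ$ has codimension at least $2$ in $Y$. Then $H^0(X^\circ,\EGG_{k,m}\otimes\cO(t))$ is the space of elements of $A_k$ of weight $m$ which satisfy \eqref{e:gauge}. The subspace $H^0(X^\circ,E_{k,m}\otimes\cO(t))$ is defined by \eqref{e:weight}. Both spaces vanish if $m>kt$.
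\end{corollary}

\begin{proof}
Combine Lemma~\ref{l:cone}, Theorem~\ref{t:extension} and Corollary~\ref{c:slope}.
\end{proof}

\section{The doubly exponential bound}

\subsection{Definition of the varieties}
Let $h_r=s_0\cdots s_{r-1}$. We have $h_1=2$ and $h_{r+1}=h_r(h_r+1)$. By induction, this gives
\begin{equation}\label{e:sylvester}
\sum_{i=0}^{r-1}\frac1{s_i}=1-\frac1{h_r}\qquad\text{and}\qquad h_r\ge2^{2^{r-1}}.
\end{equation}
Let $n=2r+b-1$ be as in Theorem~\ref{t:A}, and write $h=h_r$. For an integer $\lambda\ge1$, we set
\[F_\lambda=\sum_{i=0}^{r-1}\big(x_i^{2s_i}+\tilde x_i^{2s_i}\big)+\sum_{j=0}^by_j^{2\lambda bh}.\]
This polynomial has $2r+b+1=n+2$ variables. It is homogeneous of degree $2\lambda bh$ if we set
\[\deg x_i=\deg\tilde x_i=\lambda bh/s_i,\qquad\deg y_j=1.\]
Let $Y_\lambda=\{F_\lambda=0\}$, and let $X^{(\lambda)}=(Y_\lambda\setminus\{0\})/\CC^*$, a projective variety of dimension $n$.

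The cone $Y_\lambda$ is smooth outside the origin. So $Y_\lambda^\circ$ is the complement in $Y_\lambda$ of $\{y_0=\dots=y_b=0\}$, a subset of codimension $b+1\ge3$. We fix a desingularization $\widetilde X^{(\lambda)}\to X^{(\lambda)}$ which is an isomorphism over the smooth open set $X^\circ=Y_\lambda^\circ/\CC^*$.

\begin{lemma}\label{l:star-A}
The polynomial $F_\lambda$ satisfies \eqref{e:star} for $k=bh-2$.
\end{lemma}

\begin{proof}
Let $1\le l\le bh-1$. By \eqref{e:sylvester},
\[2\sum_{i=0}^{r-1}\Big\lceil\frac l{2s_i}\Big\rceil+(b+1)\Big\lceil\frac l{2\lambda bh}\Big\rceil\ \ge\ l-\frac lh+b+1\ >\ l+1.\]
The left-hand side is an integer, so it is at least $l+2$.
\end{proof}

\subsection{Singularities and canonical class}
We use the Reid--Tai criterion \cite[Theorem~4.11]{Rei}. If a linear map of finite order has eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_j)$, with $0\le\theta_j<1$, its \emph{age} is $\sum_j\theta_j$. The criterion implies that the quotient of $\CC^n$ by a finite cyclic group is terminal as soon as every nontrivial element has age greater than $1$. We write $\{x\}$ for the fractional part of $x$.

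\begin{lemma}\label{l:terminal}
The variety $X^{(1)}$ has terminal singularities, and $K_{X^{(1)}}=\cO(b-1)$ is ample.
\end{lemma}

\begin{proof}
Let $z\in Y_1\setminus\{0\}$, and let $\Gamma\subset\CC^*$ be its stabilizer, a finite cyclic group. By the slice theorem, $X^{(1)}$ is \'etale locally isomorphic near $[z]$ to $V/\Gamma$. Here $V$ is the quotient of $T_zY_1$ by the tangent line to the orbit of $z$.

Let $\zeta=\exp(2\pi\sqrt{-1}\,\theta)\in\Gamma$, with $0<\theta<1$. All the $y_j$ vanish at $z$, since they have degree $1$. So some $x_i$ or $\tilde x_i$ does not vanish at $z$, and $\theta bh/s_i$ is an integer. Hence $\theta=u/(bh)$ for an integer $u$ with $0<u<bh$.

The element $\zeta$ acts trivially on the tangent line to the orbit. It acts on the normal line of $Y_1$ in $\A^{n+2}$ by $\zeta^{2bh}=1$. Its age on $V$ is therefore equal to its age on $\A^{n+2}$, that is,
\[\age(\zeta)=2\sum_{i=0}^{r-1}\Big\{\frac u{s_i}\Big\}+\frac{b+1}b\cdot\frac uh.\]
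If $u\ge h$, the last term alone is greater than $1$. Suppose that $u<h$. The number $\sum_i\{u/s_i\}$ is non-negative and, by \eqref{e:sylvester}, congruent to $-u/h$ modulo $1$. So it is at least $1-u/h$, and
\[\age(\zeta)>2\Big(1-\frac uh\Big)+\frac uh=2-\frac uh>1.\]
This proves that $X^{(1)}$ is terminal.

The hypersurface $X^{(1)}$ is quasi-smooth. It is well formed, because there are at least three variables of degree $1$ and their common zero locus has codimension at least $3$ in $X^{(1)}$. By the adjunction formula \cite[6.14]{IF}, $K_{X^{(1)}}$ is $\cO(\kappa)$, where $\kappa$ is the degree of $F_1$ minus the sum of the degrees of the variables. By \eqref{e:sylvester},
\[\kappa=2bh-2b(h-1)-(b+1)=b-1\ge1.\qedhere\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We have $k_n=bh-2\ge h\ge2^{2^{r-1}}$ and $r-1\ge(n-4)/2$. This gives the stated lower bound on $k_n$.

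By Lemma~\ref{l:terminal}, the variety $\widetilde X^{(1)}$ is of general type. The map $(x,\tilde x,y)\mapsto(x,\tilde x,y_0^\lambda,\dots,y_b^\lambda)$ induces a finite surjective morphism $X^{(\lambda)}\to X^{(1)}$. Its degree is $\lambda^b$, as one sees in the chart $y_0=1$. Hence $\widetilde X^{(\lambda)}$ is of general type, and its volume is at least $\lambda^b$ times that of $\widetilde X^{(1)}$.

It remains to prove $(V_k)$ for $k=k_n$. Let $L$ be a line bundle on $\widetilde X^{(\lambda)}$. The restriction of $L^{-1}$ to $X^\circ$ extends to a coherent sheaf on $X^{(\lambda)}$, where $\cO(1)$ is ample. So there are an integer $t_0\ge0$ and an injection $L|_{X^\circ}\to\cO(t_0)$. For all $q\ge0$, we obtain an injection
\[H^0\big(\widetilde X^{(\lambda)},\EGG_{k,m}\otimes L^{\otimes q}\big)\longrightarrow H^0\big(X^\circ,\EGG_{k,m}\otimes\cO(qt_0)\big).\]
By Lemma~\ref{l:star-A} and Corollary~\ref{c:sections}, the right-hand side vanishes when $m>kt_0q$.
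\end{proof}

\section{Hypersurfaces of projective space}

Let $n\ge2$. Throughout this section, we fix a decomposition
\begin{equation}\label{e:decomposition}
d=a\rho+c,\qquad a\ge2,\quad 2\le\rho\le n+1,\quad 0\le c<a,
\end{equation}
where $c=0$ if $\rho=n+1$. For $l\ge1$, we set
\[\Sigma(l)=\Big\lceil\frac la\Big\rceil+\rho\Big\lceil\frac l{\rho d}\Big\rceil+\max(n-\rho,0)\Big\lceil\frac ld\Big\rceil.\]
Theorem~\ref{t:B} will be deduced from the following statement.

\begin{proposition}\label{p:hyp}
Assume that $\Sigma(l)\ge l+2$ for $1\le l\le k+1$. Let $m\ge0$ and $t$ be integers with $m>k\rho t$. Then some smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$ satisfies $H^0(X,\EGG_{k,m}\otimes\cO_X(t))=0$.
\end{proposition}

We assume the hypothesis on $\Sigma$ in the next two subsections.

\subsection{A degeneration and its special fibre}
We name the $n+2$ coordinates of $\PP^{n+1}$
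\[x,\quad y_1,\dots,y_\rho,\quad z_0,\dots,z_{n-\rho}.\]
There is no variable $z_j$ if $\rho=n+1$. These coordinates have degree $1$, and we add a variable $w$ of degree $\rho$. Consider the polynomials
\[f=x^\rho-y_1\cdots y_\rho,\qquad G=w^az_0^c+\sum_{i=1}^\rho y_i^d+\sum_{j=1}^{n-\rho}z_j^d,\]
where $z_0^c$ means $1$ if $c=0$. They are homogeneous of degrees $\rho$ and $d$. Let $\Phi(x,y,z)$ be the equation of any smooth hypersurface of degree $d$. We define a family of cones $Z_\tau$, indexed by $\tau\in\A^1$, by
\begin{equation}\label{e:family}
\cZ=\{f=\tau w,\ \ G+\tau\Phi=0\}\subset\A^{n+3}\times\A^1.
\end{equation}

For $\tau\ne0$, we can eliminate $w$. Then $Z_\tau$ is the cone over the hypersurface $X_\tau\subset\PP^{n+1}$ of degree $d$ with equation
\[\Phi+\tau^{-1}G(f/\tau,y,z)=0.\]
This equation tends to $\Phi$ as $\tau\to\infty$. Hence $X_\tau$ is smooth for all $\tau$ in a nonempty Zariski open subset $S$ of $\A^1\setminus\{0\}$.

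We now turn to $Z_0=\{f=G=0\}$. Let $Z_0^{\mathrm{sm}}\subset Z_0$ be the open subset where $df$ and $dG$ are linearly independent. Consider the map
\[\psi:\A^{n+2}\to\{f=0\},\qquad(u_1,\dots,u_\rho,z,w)\mapsto(u_1\cdots u_\rho,\ u_1^\rho,\dots,u_\rho^\rho,\ z,\ w).\]
It is finite and surjective. The preimage $Y$ of $Z_0$ is defined by
\[F=G\circ\psi=w^az_0^c+\sum_{i=1}^\rho u_i^{\rho d}+\sum_{j=1}^{n-\rho}z_j^d.\]
This is a sum of monomials in disjoint variables. Since $c<a$, our hypothesis on $\Sigma$ says exactly that $F$ satisfies \eqref{e:star}. On the source of $\psi$ we use the grading
\begin{equation}\label{e:grading}
\deg u_i=1,\qquad\deg z_j=\rho,\qquad\deg w=\rho^2.
\end{equation}
Then $F$ is homogeneous, and pulling back by $\psi$ multiplies degrees by $\rho$.

\begin{lemma}\label{l:cover}
The variety $Z_0^{\mathrm{sm}}$ is nonempty and irreducible. There is a closed subset $B\subset Y$, stable under $\CC^*$ and of codimension at least $2$, such that $\psi$ restricts to an \'etale map $Y\setminus B\to Z_0^{\mathrm{sm}}$.
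\end{lemma}

\begin{proof}
By Theorem~\ref{t:extension}, $Y$ is normal and irreducible. So $Z_0=\psi(Y)$ is irreducible, and so is its open subset $Z_0^{\mathrm{sm}}$, which we will see is nonempty.

Let $B$ be the union of $\Sing Y$ and of the sets $Y\cap\{u_i=u_j=0\}$, for $i\ne j$. The first has codimension at least $2$ in $Y$ by normality. The others have codimension $2$, because $F$ does not vanish identically on $\{u_i=u_j=0\}$.

Take a point $P\in Y\setminus B$. After renumbering, $u_2,\dots,u_\rho$ are nonzero at $P$. Then $\partial f/\partial y_1=-y_2\cdots y_\rho$ is nonzero at $\psi(P)$. So $\{f=0\}$ is smooth at this point, with local coordinates $(x,y_2,\dots,y_\rho,z,w)$. In these coordinates, the Jacobian of $\psi$ is $\rho^{\rho-1}(u_2\cdots u_\rho)^\rho$, which is nonzero at $P$. Thus $\psi$ is \'etale at $P$.

Since $dF\ne0$ at $P$, the form $dG$ is nonzero on the tangent space of $\{f=0\}$ at $\psi(P)$. This means that $\psi(P)\in Z_0^{\mathrm{sm}}$. Finally, $Y\to Z_0$ is a base change of $\psi$, so it is \'etale at $P$.
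\end{proof}

\subsection{Specialization of jet differentials}

\begin{proof}[Proof of Proposition~\ref{p:hyp}]
Suppose that $H^0(X_\tau,\EGG_{k,m}\otimes\cO(t))\ne0$ for every $\tau\in S$. We will show that $m\le k\rho t$.

Let $\bar S=S\cup\{0\}$. Let $\cZ^{\mathrm{sm}}$ be the set of points of $\cZ$ over $\bar S$ at which the two equations \eqref{e:family} have independent differentials with respect to $(x,y,z,w)$. It is smooth over $\bar S$. Its fibre over $\tau\in S$ is $Z_\tau\setminus\{0\}$, and its fibre over $0$ is $Z_0^{\mathrm{sm}}$.

Let $\cJ\to\bar S$ be the relative scheme of $k$-jets of $\cZ^{\mathrm{sm}}$. It is smooth over $\bar S$, and its fibres are irreducible by Lemma~\ref{l:cover}. Hence $\cJ$ is a smooth irreducible variety, and $\{\tau=0\}$ is the reduced irreducible divisor $\cJ_0=J_kZ_0^{\mathrm{sm}}$.

The bundles $\EGG_{k,m}\otimes\cO(t)$ on the $X_\tau$ form a vector bundle on the total space of the smooth projective family $(X_\tau)_{\tau\in S}$. By cohomology and base change, its direct image on $S$ has positive generic rank. As $S$ is affine, this bundle has a nonzero global section. Using the identification of Lemma~\ref{l:cone}, we get a nonzero regular function $Q$ on $\cJ\setminus\cJ_0$, of degree $t$ and weight $m$.

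Let $\nu\in\mathbb Z$ be the order of $Q$ along $\cJ_0$. The function $\tau^{-\nu}Q$ is regular on $\cJ$, and its restriction $Q_0$ to $\cJ_0$ is nonzero. Both actions of $\CC^*$ fix $\tau$, so $Q_0$ has degree $t$ and weight $m$.

By Lemma~\ref{l:cover}, the map $J_k(Y\setminus B)\to J_kZ_0^{\mathrm{sm}}$ is \'etale, and hence dominant. The pull-back of $Q_0$ is thus a nonzero regular function on $J_k(Y\setminus B)$. It has weight $m$, and degree $\rho t$ for the grading \eqref{e:grading}. Corollary~\ref{c:slope} gives $m\le k\rho t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:B}]
We first show that, in each case, there is a decomposition \eqref{e:decomposition} such that $\Sigma(l)>l+1$ for $1\le l\le k+1$. Since $\Sigma(l)$ is an integer, this is the hypothesis of Proposition~\ref{p:hyp}.

\emph{Case \textup{(iii)}.} Take $\rho=n+1$ and $c=0$; we have $a\ge2$ because $d\ge n+3$. Then $\Sigma(l)\ge l/a+n+1$. This is greater than $l+1$ when $l<\frac a{a-1}n$.

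\emph{Case \textup{(ii)}.} Here $a=\lceil d/n\rceil\ge2$, and the assumption forces $n\ge3$ since $k\ge1$. Take $\rho=\lfloor d/a\rfloor$ and $c=d-a\rho$. We have $\rho\le n$. We also have $\rho\ge2$, because $d\ge(a-1)n+1\ge3a-2\ge2a$. Then $\Sigma(l)\ge l/a+n$. This is greater than $l+1$ when $l<\frac a{a-1}(n-1)$.

\emph{Case \textup{(i)}.} If $d>2n$, the assumption gives $k+1<n$. Then $k+1\le n-1$, and we are in case (ii). Suppose that $d\le2n$, so that $n\ge3$ and $d\ge6$. Take $a=2$ and $\rho=\lfloor d/2\rfloor$, which lies between $3$ and $n$. Since $1/2\ge\rho/d$, we have
\[\Sigma(l)\ \ge\ \frac l2+\rho+(n-\rho)\frac ld\ \ge\ \rho+\frac{nl}d.\]
This is greater than $l+1$ when $l\,(d-n)/d<\rho-1$. As $\rho-1\ge(d-3)/2\ge n/2$, it is enough that $l<\frac{nd}{2(d-n)}$.

Now let $m\ge0$ and $t$ satisfy $m>k(n+1)t$. Then $m>k\rho t$, whatever the sign of $t$. By upper semicontinuity, the smooth hypersurfaces of degree $d$ with $H^0(X,\EGG_{k,m}\otimes\cO_X(t))\ne0$ form a closed subset of the irreducible space of all smooth hypersurfaces of degree $d$. By Proposition~\ref{p:hyp}, this subset is proper. A very general $X$ avoids these subsets for all such pairs $(m,t)$, which proves the last assertion of the theorem.

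Finally, any line bundle $L$ on $X$ injects into $\cO_X(t_0)$ for some $t_0\ge0$. So $(V_k)$ holds with $C=k(n+1)t_0$.
\end{proof}

\end{document}
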